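\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newenvironment{Proof}{\medskip\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill$\Box$\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Worst-Case Optimal Groves Mechanisms\\ for Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
When items are allocated within a group and there is no seller, the money
collected by the VCG mechanism is lost to the group. Other Groves mechanisms
return part of it. The largest fraction that can always be returned, without a
deficit and without harming any participant, is known for identical units with
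nonincreasing marginal values and for unit-demand bidders. Guo conjectured in
2012 that the HETERO mechanism attains the same fraction, and is therefore
worst-case optimal, in all combinatorial auctions with gross substitutes.

We prove this conjecture. With $m$ items and $n\ge m+2$ bidders, the optimal
worst-case fraction of the VCG revenue that is lost equals
$\binom{n-1}{m}/\sum_{j=m}^{n-1}\binom{n-1}{j}$. The reason is that, once
averaged over the names of the bidders, the revenues of a gross substitutes
auction and of its sub-auctions are those of an auction of $m$ identical units.
We then turn to two larger domains. For a fixed number of items we show that
(i) for submodular valuations the optimal loss is $2^{-n+\Theta(\log n)}$, and
(ii) for arbitrary valuations the same rate holds relative to the optimal
welfare, if individual rationality is not required.
\end{abstract}

\section{Introduction}

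A group that owns some indivisible resources can allocate them efficiently by
running the VCG (Clarke) mechanism. The payments make truthful reporting a
dominant strategy, but they have no natural recipient, and simply dividing them
among the members destroys the incentives. What can be done is to give each
member a rebate that depends only on the reports of the others. This yields the
class of Groves mechanisms. One would like the rebates to be nonnegative, never
to exceed the VCG revenue in total, and always to come close to it.

For $m$ identical units and $n$ bidders who want one unit each, the best
worst-case guarantee was found by Guo and Conitzer~\cite{GC09} and by
Moulin~\cite{Mou09}: everything can be returned except for a fraction
\[
\lambda_m=\binom{n-1}{m}\Big/\sum_{j=m}^{n-1}\binom{n-1}{j}.
\]
Their rebate is a linear function of the other bids, sorted by size. Bids on
bundles of different items have no such order. Gujar and Narahari~\cite{GN11}
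therefore rewrote the rebate in terms of the VCG revenues of sub-auctions, and
called the result HETERO. Guo~\cite{Guo12} proved that HETERO is worst-case
optimal for unit-demand bidders. He conjectured that it remains feasible and
worst-case optimal for all \emph{gross substitutes} valuations, the standard
condition under which combinatorial auctions have market-clearing item prices.

Our main result, Theorem~\ref{thm:main}, is that this conjecture is true. For
instance, with $3$ items and $20$ bidders less than $0.2\%$ of the revenue is
ever lost, whereas Bailey's rebate~\cite{Bai97} can lose $20\%$. We prove more:
for every gross substitutes profile there is a profile of bids for identical
units at which \emph{all} linear mechanisms, in the sense of
Section~\ref{sec:anon}, collect the same total payments.

Our approach resembles an idea of Apt, Conitzer, Guo and Markakis~\cite{ACGM08}.
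They compare Groves mechanisms by their total payment only, and this allows them
to average a mechanism over all renamings of the players. We apply a similar
averaging to the auction itself. Under gross substitutes, the effect of one
bidder on the marginal contribution of another splits into nonnegative pieces,
each of which requires the presence of at most $m-1$ further bidders. After
averaging, each piece becomes an auction of at most $m$ identical units.

The method also gives results for larger domains, where we fix $m$ and let $n$
grow. For submodular valuations we construct an individually rational mechanism
whose loss is optimal up to a factor polynomial in $n$
(Section~\ref{sec:submod}). For XOS valuations no individually rational
mechanism guarantees any positive fraction of the revenue. Without individual
rationality, however, the welfare loss can be made $2^{-n+O(\log n)}$ for
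arbitrary valuations, and this rate is again optimal
(Section~\ref{sec:general}).

\subsection{Related Work}

Rebates of VCG payments were proposed by Bailey~\cite{Bai97} and
Cavallo~\cite{Cav06}. The worst-case optimal mechanism for identical units is
from~\cite{GC09,Mou09}, and~\cite{GC09} extends it to nonincreasing marginal
values. Apt et al.~\cite{ACGM08} introduced welfare dominance and characterized
the welfare undominated anonymous linear mechanisms for identical units. They
treat neither heterogeneous items nor worst-case ratios. For gross substitutes,
Guo~\cite{Guo11} gave mechanisms that return a fraction of the revenue tending
to one, without determining the optimum. The recent account in~\cite{Guo26}
lists only this asymptotic result for gross substitutes.

The closest work is~\cite{Guo12}. Up to scaling, the quantities that we call
surrogate bids appear there, defined by the recursion in
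Lemma~\ref{lem:sur}(iii). So does the observation that HETERO is optimal as soon
as these quantities are ordered and nonnegative, which is proved there for unit
demand. Our contribution is the proof of this property for all gross substitutes
valuations, and the use of surrogate bids of higher order beyond that domain.

Several tools are borrowed. The lower bounds in Lemma~\ref{lem:lower} follow
from~\cite{GC09,Mou09}. We include a short proof, using an alternating sum in
the manner of Walker~\cite{Wal80}. Partitions of the subsets of a ground set
into intervals with a common optimum are familiar from matroids and from
LP-type problems; see, e.g.,~\cite{GW01}. Restricting an auction to the highest
bidders for each item is used in~\cite{GN11}, and covering a bounded deficit by
a surcharge is used in~\cite{NGD12,Guo26}.

\section{Preliminaries}

\subsection{Combinatorial auctions}

There is a set $M$ of $m\ge1$ items and a set $N=[n]=\{1,\dots,n\}$ of players.
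We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$. For
$A\subseteq C$, the \df{interval} $[A,C]$ consists of all sets $T$ with
$A\subseteq T\subseteq C$, and $\one_{[A,C]}$ is its indicator function.

The type of player $i$ is a \df{valuation} $\theta_i:2^M\to\mathbb R$, which is
nondecreasing and has $\theta_i(\emptyset)=0$. Utilities are quasilinear. An
allocation gives disjoint bundles to the players. A valuation $v$ is
\begin{itemize}
\item[$\bullet$] \df{flat} if it takes the same value, called the \df{bid}, on
all nonempty bundles;
\item[$\bullet$] \df{gross substitutes}~\cite{KC82} if for all price vectors
$0\le p\le p'$ and every $B$ maximizing $v(B)-p(B)$, some $B'$ maximizing
$v(B')-p'(B')$ contains all $e\in B$ with $p_e=p'_e$ (here
$p(B)=\sum_{e\in B}p_e$);
\item[$\bullet$] \df{submodular} if $v(B\cup B')+v(B\cap B')\le v(B)+v(B')$ for
all $B,B'$;
\item[$\bullet$] \df{XOS} if it is a maximum of additive valuations.
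\end{itemize}
Each class is contained in the next~\cite{GS99,LLN06}. Flat valuations describe
identical units with unit demand.

Given a profile $\theta$ and $S\subseteq N$, let $w(S)$ be the largest total
value of an allocation to the players in $S$. We use two results of Ausubel and
Milgrom~\cite{AM02}.

\medskip\noindent\textbf{Substitutes Theorem}
\begin{enumerate}
\item A valuation $v$ is gross substitutes if and only if its indirect utility
$U(p)=\max_B\,(v(B)-p(B))$ is submodular on $\mathbb R^M_{\ge0}$.
\item If all $\theta_i$ are gross substitutes, then $w$ is submodular on $2^N$.
\end{enumerate}

Adding an additive valuation with item values $\varepsilon_e\ge0$ to $v$ turns
$U(p)$ into $U((p-\varepsilon)^+)+\sum_e(\varepsilon_e-p_e)^+$. By (i), this
operation preserves gross substitutes.

\subsection{Groves mechanisms}

The \df{VCG mechanism} selects an allocation of value $w(N)$ and charges the
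players so that player $i$ has utility $w(N)-w(N-i)$. When run among the players
in $S$, it has revenue
\begin{equation}\label{eq:rho}
\rho(S)=w(S)-\sum_{i\in S}\bigl(w(S)-w(S-i)\bigr).
\end{equation}
VCG payments are nonnegative, so $0\le\rho(S)\le w(S)$.

A \df{Groves mechanism} runs VCG and gives each player $i$ a \df{rebate}
$r_i(\theta_{-i})$ that does not depend on $\theta_i$. These mechanisms are
efficient and strategy-proof. On our domains they are the only such mechanisms,
by Holmstr\"om's theorem~\cite{Hol79} applied to the segments joining each
valuation to the zero valuation. The \df{total payment} is
\[
P(\theta)=\rho(N)-\sum_{i=1}^n r_i(\theta_{-i}),
\]
and the final welfare of the players is $w(N)-P(\theta)$.

\subsection{Properties of Groves mechanisms}

A Groves mechanism is \df{feasible} if $P(\theta)\ge0$ for all $\theta$. It is
\df{individually rational} if no truthful player ever has negative utility.
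VCG utilities are nonnegative and vanish for the zero valuation, so individual
rationality means precisely that all rebates are nonnegative. One mechanism
\df{welfare dominates} another~\cite{ACGM08} if its total payment is never
larger and is sometimes smaller.

\begin{definition}
The \df{revenue loss} of a feasible Groves mechanism on a domain is the least
$L\ge0$ such that $P(\theta)\le L\rho(N)$ for all profiles $\theta$ in the
domain. Its \df{welfare loss} is the least $L\ge0$ such that
$P(\theta)\le Lw(N)$ for all these profiles. If there is no such $L$, the loss
is infinite.
\end{definition}

The first criterion is that of~\cite{GC09} and the second is that
of~\cite{Mou09}. The welfare loss never exceeds the revenue loss.

For $1\le x\le n-1$ put
$\lambda_x=\binom{n-1}{x}/\sum_{j=x}^{n-1}\binom{n-1}{j}$. Then
$\lambda_{n-1}=1$ and
\begin{equation}\label{eq:lambda}
\frac{n-x}{x\lambda_x}=\frac1{\lambda_{x-1}}-1\qquad(2\le x\le n-1).
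\end{equation}
Moreover $\lambda_x$ is nondecreasing in $x$, because every term of
$1/\lambda_x=\sum_{t\ge0}\binom{n-1}{x+t}/\binom{n-1}{x}$ is nonincreasing in
$x$. The following known bounds do not assume anonymity.

\begin{lemma}\label{lem:lower}
Let $n\ge m+1$, and consider a feasible Groves mechanism on a domain containing
the flat valuations. Its welfare loss is at least $\binom{n-1}{m}/2^{n-1}$. If
it is individually rational, its welfare loss is at least $\lambda_m$.
\end{lemma}

\begin{Proof}
Let $\theta^S$ be the flat profile in which the players in $S$ bid $1$ and the
others bid $0$. Its VCG revenue is $m$ if $|S|>m$, and $0$ otherwise. The rebate
of player $i$ is the same at $\theta^{S-i}$ and $\theta^{S+i}$, so all rebates
cancel in
\[
\sum_{S\subseteq N}(-1)^{|S|-m-1}P(\theta^S)
=m\sum_{x=m+1}^n(-1)^{x-m-1}\binom nx=m\binom{n-1}{m}.
\]
If the welfare loss is $L$, then $0\le P(\theta^S)\le Lm$. There are $2^{n-1}$
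sets with a positive sign, which gives the first bound. Under individual
rationality $P(\theta^S)=0$ for $|S|\le m$. The remaining sets with a positive
sign number $\binom n{m+1}+\binom n{m+3}+\dots=\sum_{j\ge m}\binom{n-1}{j}$,
which gives the second.
\end{Proof}

If $2\le n\le m+1$, we can make all but $n-1$ items worthless and apply the
lemma with $\lambda_{n-1}=1$. So for gross substitutes no feasible, individually
rational mechanism then improves on VCG in the worst case. The case of interest
is $n\ge m+2$.

\section{Anonymous averages and linear mechanisms}\label{sec:anon}

This section applies to arbitrary valuations. Let $V_k(\theta)$ be the average
of $\rho(S)$ over all sets $S$ of $k$ players. This is what remains of the
function $\rho$ after averaging over all permutations of the players.

Fix an integer $d$ with $1\le d<n$. For $k>d$, let $K$ be a uniformly random
$k$-subset of $[n]$, and let $X_k$ be its $(d+1)$st smallest element.

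\begin{definition}
The \df{surrogate bids of order $d$} of $\theta$ are the numbers
$y_{d+1}(\theta),\dots,y_n(\theta)$ that satisfy
\begin{equation}\label{eq:sur}
V_k(\theta)=d\cdot\Ex\bigl[y_{X_k}(\theta)\bigr]\qquad(k=d+1,\dots,n).
\end{equation}
\end{definition}

The variable $X_k$ takes exactly the values $d+1,\dots,d+1+n-k$. So the system
(\ref{eq:sur}) is triangular and has a unique solution, which is linear in
$V_{d+1},\dots,V_n$. The surrogate bids of $\theta_{-i}$ are defined in the same
way, with $n-1$ in place of $n$. We will use the following fact twice.

\begin{note}\label{note:cond}
Given $X_k=x$, the set $K\cap[x-1]$ is a uniformly random $d$-subset of $[x-1]$.
In particular, its distribution does not depend on $k$.
\end{note}

When a player is deleted, surrogate bids behave on average like sorted bids.

\begin{lemma}\label{lem:sur}
\begin{enumerate}
\item $\rho(N)=d\,y_{d+1}(\theta)$.
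\item If $d=m$ and $\theta$ is flat, then $y_x(\theta)$ is the $x$th highest
bid.
\item For $d+1\le x\le n-1$,
\[
\sum_{i=1}^n y_x(\theta_{-i})=(n-x)\,y_x(\theta)+x\,y_{x+1}(\theta).
\]
\end{enumerate}
\end{lemma}

\begin{Proof}
Part (i) is the case $k=n$ of (\ref{eq:sur}). Part (ii) holds because the
revenue of a flat profile is $m$ times its $(m+1)$st highest bid.

For (iii), let $d<k\le n-1$. Choose a uniform $k$-subset $K'$ of $[n-1]$ and an
independent uniform $\ell\in[n]$, and add $1$ to each element of $K'$ that is at
least $\ell$. The result is a uniform $k$-subset of $[n]$. If the $(d+1)$st
smallest element $X'$ of $K'$ equals $x$, it is increased with probability
$x/n$. Hence
\[
\sum_{i=1}^nV_k(\theta_{-i})=nV_k(\theta)
=d\cdot\Ex\bigl[(n-X')\,y_{X'}(\theta)+X'\,y_{X'+1}(\theta)\bigr].
\]
The left side also equals $d\cdot\Ex[\sum_i y_{X'}(\theta_{-i})]$. The claim
follows from uniqueness in the system for $n-1$ players.
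\end{Proof}

For $n\ge d+2$, a Groves mechanism is \df{linear of order $d$} if
\[
r_i(\theta_{-i})=\sum_{x=d+1}^{n-1}c_x\,y_x(\theta_{-i})
\]
for some constants $c_x$. Such a mechanism is anonymous. We denote by $H_d$ the
one with
\begin{equation}\label{eq:coef}
c_x=(-1)^{x-d-1}\,\frac{d\,\lambda_d}{x\,\lambda_x}.
\end{equation}
These are the coefficients of the optimal mechanism of~\cite{GC09,Mou09} for $d$
identical units. Since $\lambda_x$ is nondecreasing, $|c_x|$ is decreasing in
$x$.

\begin{lemma}\label{lem:pay}
At every profile, the total payment of $H_d$ is
\[
P(\theta)=d\,\lambda_d\sum_{x=d+1}^n(-1)^{x-d-1}y_x(\theta).
\]
\end{lemma}

\begin{Proof}
Put $c_d=c_n=0$ and $\sigma_x=(-1)^{x-d-1}d\lambda_d$. By
Lemma~\ref{lem:sur}(iii), the coefficient of $y_x(\theta)$ in the sum of the
rebates is $(n-x)c_x+(x-1)c_{x-1}$. By (\ref{eq:lambda}) and $\lambda_{n-1}=1$,
we have $(n-x)c_x=\sigma_x(1/\lambda_{x-1}-1)$ for $d+1\le x\le n$. Also
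$(x-1)c_{x-1}=-\sigma_x/\lambda_{x-1}$ for $x\ge d+2$. So the coefficient is
$d-\sigma_{d+1}$ for $x=d+1$, and $-\sigma_x$ for larger $x$. Subtracting the
rebates from $\rho(N)=d\,y_{d+1}(\theta)$ gives the formula.
\end{Proof}

\section{Combinatorial auctions with gross substitutes}\label{sec:gs}

Throughout this section surrogate bids and linear mechanisms have order $d=m$.

\subsection{The HETERO mechanism}

The rebate of \df{HETERO}~\cite{GN11} is the linear combination of
$V_{m+1}(\theta_{-i}),\dots,V_{n-1}(\theta_{-i})$ that agrees on flat profiles
with the rebate of~\cite{GC09,Mou09}. By Lemma~\ref{lem:sur}(ii) and the
invertibility of (\ref{eq:sur}), HETERO is $H_m$. The following theorem settles
the conjecture of~\cite{Guo12}.

\begin{theorem}\label{thm:main}
Let $n\ge m+2$. On gross substitutes valuations HETERO is feasible and
individually rational, and its revenue loss and welfare loss both equal
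$\lambda_m$. No feasible, individually rational Groves mechanism has a smaller
loss of either kind.
\end{theorem}

In view of Section~\ref{sec:anon}, it suffices to show that the surrogate bids
could be actual sorted bids.

\begin{theorem}\label{thm:order}
For every profile $\theta$ of $n\ge m+1$ gross substitutes valuations,
\[
y_{m+1}(\theta)\ge y_{m+2}(\theta)\ge\dots\ge y_n(\theta)\ge0.
\]
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:main}}
An alternating sum $z_1-z_2+z_3-\cdots$ with $z_1\ge z_2\ge\dots\ge0$ lies
between $0$ and $z_1$. By Theorem~\ref{thm:order} applied to $\theta_{-i}$, and
because $|c_x|$ is decreasing, each rebate is such a sum. So HETERO is
individually rational. By Theorem~\ref{thm:order} applied to $\theta$, the sum
in Lemma~\ref{lem:pay} is also of this form. Therefore
\[
0\le P(\theta)\le m\lambda_m\,y_{m+1}(\theta)=\lambda_m\,\rho(N)
\le\lambda_m\,w(N).
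\]
Lemma~\ref{lem:lower} gives the matching lower bounds.
\end{proofof}

\subsection{Reduction to identical units}

We now prove Theorem~\ref{thm:order}. For distinct players $i,j$ and
$T\subseteq N-i-j$, let
\[
D_{ij}(T)=w(T+i)+w(T+j)-w(T)-w(T+i+j).
\]
This is the amount by which the arrival of $j$ lowers the marginal contribution
of $i$. From (\ref{eq:rho}) we get
$\rho(S+j)-\rho(S)=\sum_{i\in S}D_{ij}(S-i)$ for $j\notin S$. Averaging over all
$S$ of size $k$ and all $j\notin S$ gives, for arbitrary valuations and
$1\le k\le n-1$,
\begin{equation}\label{eq:incr}
V_{k+1}-V_k=\frac{k}{n(n-1)\binom{n-2}{k-1}}\;
\sum_{i\ne j}\ \sum_{\substack{T\subseteq N-i-j\\|T|=k-1}}D_{ij}(T),
\end{equation}
where the outer sum is over ordered pairs.

Submodularity of $w$ says that $D_{ij}\ge0$. We need a stronger statement that
takes the number of items into account. Call a profile \df{generic} if distinct
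allocations have distinct total values.

\begin{lemma}\label{lem:key}
Let $\theta$ be a generic gross substitutes profile and let $i\ne j$. Then
$D_{ij}$ is a nonnegative linear combination of functions $\one_{[A,C]}$ with
$A\subseteq C\subseteq N-i-j$ and $|A|\le m-1$.
\end{lemma}

\begin{Proof}
Let $\Win(S)$ be the set of players who receive a nonempty bundle in the unique
optimal allocation for $S$. It has three properties.
\begin{itemize}
\item[(a)] $|\Win(S)|\le m$.
\item[(b)] If $T\subseteq S$, then $\Win(S)\cap T\subseteq\Win(T)$.
\item[(c)] If $\Win(S)\subseteq T\subseteq S$, then $w(T\cup R)=w(S\cup R)$ for
all $R\subseteq N$.
\end{itemize}
Property (a) is clear. By uniqueness, a player $\ell\in S$ is in $\Win(S)$
exactly when $w(S)>w(S-\ell)$, so (b) follows from submodularity of $w$. In (c)
we have $w(T)=w(S)$, and monotonicity and submodularity give
$0\le w(S\cup R)-w(T\cup R)\le w(S)-w(T)$.

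Let $N'=N-i-j$, and let $\mathcal C$ be the cone of functions on $2^{N'}$
described in the lemma. For $T\subseteq N-i$ put $\mu(T)=w(T+i)-w(T)$. Then
$\mu$ is nonincreasing and $D_{ij}(T)=\mu(T)-\mu(T+j)$. By (c), $\mu$ is constant
on $[\Win(S),S]$ for every $S\subseteq N-i$. We prove two claims, each by
induction on $|C\setminus A|$.

\medskip\noindent
\emph{Claim 1. If $C\subseteq N'$ and $A\subseteq\Win(C)$, then
$(\mu-\mu(C))\one_{[A,C]}\in\mathcal C$.}

\smallskip
If $A=\Win(C)$, the function is zero. Otherwise choose
$\ell\in\Win(C)\setminus A$. Then $|A|\le m-1$ by (a). The interval $[A,C]$ is
the disjoint union of $[A+\ell,C]$ and $[A,C-\ell]$, so
\begin{align*}
(\mu-\mu(C))\one_{[A,C]}
={}&(\mu-\mu(C))\one_{[A+\ell,C]}+(\mu-\mu(C-\ell))\one_{[A,C-\ell]}\\
&+(\mu(C-\ell)-\mu(C))\one_{[A,C-\ell]}.
\end{align*}
The induction hypothesis applies to the first two terms, since
$A+\ell\subseteq\Win(C)$ and, by (b), $A\subseteq\Win(C-\ell)$. The third term is
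a nonnegative multiple of a generator of $\mathcal C$.

\medskip\noindent
\emph{Claim 2. If $A\subseteq C\subseteq N'$ and $A\subseteq\Win(C+j)$, then
$D_{ij}\one_{[A,C]}\in\mathcal C$.}

\smallskip
If $\Win(C+j)$ contains a player $\ell\notin A+j$, split $[A,C]$ into
$[A+\ell,C]$ and $[A,C-\ell]$. The induction hypothesis applies to both, using
(b) for the second. Two cases remain.

Suppose $\Win(C+j)=A$. For $T\in[A,C]$, both $T$ and $T+j$ lie in
$[\Win(C+j),C+j]$. So $\mu(T)=\mu(T+j)$, and the function is zero.

Suppose $\Win(C+j)=A+j$. Then $|A|\le m-1$ by (a), and $A\subseteq\Win(C)$ by
(b). For $T\in[A,C]$ we have $\mu(T+j)=\mu(C+j)$, and hence
\[
D_{ij}\one_{[A,C]}=(\mu-\mu(C))\one_{[A,C]}+D_{ij}(C)\,\one_{[A,C]}.
\]
The first term is in $\mathcal C$ by Claim 1, and the second because
$D_{ij}(C)\ge0$.

\medskip
The lemma is Claim 2 for $A=\emptyset$ and $C=N'$.
\end{Proof}

\begin{proofof}{Theorem~\ref{thm:order}}
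Add to each $\theta_i$ an additive valuation with small positive item values.
This preserves gross substitutes, and the new profile is generic unless the
added values lie on one of finitely many hyperplanes. Surrogate bids are
continuous in the profile, so we may assume that $\theta$ is generic.

For $1\le u\le m$ and $u<s\le n$, let
\[
F_{u,s}(k)=\Pr\bigl[\,|K\cap[s]|>u\,\bigr],
\]
where $K$ is a uniform $k$-subset of $[n]$. (Thus $uF_{u,s}(k)$ is the value of
$V_k$ in an auction of $u$ identical units where $s$ players bid $1$ and the
others bid $0$.) We first show that the sequence $(V_k)_{k=1}^n$ is a
nonnegative combination of the sequences $F_{u,s}$.

Draw the elements of $[n]$ in random order. Then $F_{u,s}(k+1)-F_{u,s}(k)$ is the
probability that exactly $u$ of the first $k$ draws lie in $[s]$ and that the
next one does too. Since $k(n-k)\binom nk=n(n-1)\binom{n-2}{k-1}$,
\begin{align}
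F_{u,s}(k+1)-F_{u,s}(k)
&=\frac{\binom su\binom{n-s}{k-u}}{\binom nk}\cdot\frac{s-u}{n-k}\notag\\
&=(s-u)\binom su\cdot\frac{k\binom{n-s}{k-u}}{n(n-1)\binom{n-2}{k-1}}.
\label{eq:F}
\end{align}
Now substitute Lemma~\ref{lem:key} into (\ref{eq:incr}). For an interval $[A,C]$
that occurs, put $u=|A|+1$ and $s=n-|C\setminus A|$. Then $1\le u\le m$, and
$u<s\le n$ because $|C|\le n-2$. The interval contains $\binom{n-s}{k-u}$ sets of
size $k-1$. So its contribution to (\ref{eq:incr}) is the expression
(\ref{eq:F}) times a nonnegative constant that does not depend on $k$. As
$V_1=0$ and $F_{u,s}(1)=0$, summing the increments gives the desired
combination.

By linearity and uniqueness in (\ref{eq:sur}), it remains to find, for each
$(u,s)$, numbers $z_{m+1}\ge\dots\ge z_n\ge0$ with $F_{u,s}(k)=\Ex[z_{X_k}]$ for
all $k>m$. Condition on $X_k=x$. If $x\le s$, then $|K\cap[s]|\ge m+1>u$, and we
put $z_x=1$. If $x>s$, then $[s]\subseteq[x-1]$, and we let $z_x$ be the
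probability that a uniform $m$-subset of $[x-1]$ has more than $u$ elements in
$[s]$. By Note~\ref{note:cond}, these numbers represent $F_{u,s}$.

Finally, $z_x\ge z_{x+1}$ is clear for $x\le s$. For $x>s$, take a uniform
$m$-subset of $[x]$ and, if it contains $x$, replace $x$ by a uniformly chosen
element of $[x-1]$ outside the subset. This produces a uniform $m$-subset of
$[x-1]$ with at least as many elements in $[s]$. So $z_x\ge z_{x+1}$ in this case
too.
\end{proofof}

The theorem transfers more than one mechanism.

\begin{corollary}\label{cor:transfer}
Let $n\ge m+2$. For every gross substitutes profile there is a flat profile with
the same optimal welfare, the same VCG revenue, and the same total payment under
every linear mechanism of order $m$. For these mechanisms, feasibility,
individual rationality, both losses and the relation of welfare dominance are
the same on gross substitutes valuations as on flat ones.
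\end{corollary}

\begin{Proof}
Let $m$ players bid $w(N)/m$, and let the others bid
$y_{m+1}(\theta),\dots,y_n(\theta)$. These bids are sorted and nonnegative, by
Theorem~\ref{thm:order} and $w(N)\ge\rho(N)$. The two profiles have the same
optimal welfare and the same surrogate bids. By Lemma~\ref{lem:sur}, the latter
determine the revenue and the total payments. For individual rationality, apply
the same construction to $\theta_{-i}$.
\end{Proof}

For example, Bailey's rebate $\rho(N-i)/n=\frac mn\,y_{m+1}(\theta_{-i})$ has
total payment
\begin{equation}\label{eq:bailey}
V_n-V_{n-1}=\frac{m(m+1)}n\bigl(y_{m+1}(\theta)-y_{m+2}(\theta)\bigr),
\end{equation}
so its revenue loss on gross substitutes is exactly $(m+1)/n$.
Appendix~\ref{app:max} shows that, for $n\ge\max\{6,m+2\}$,
Theorem~\ref{thm:order} and Corollary~\ref{cor:transfer} fail as soon as any
other valuation is added to the domain.

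\section{Combinatorial auctions with submodular valuations}\label{sec:submod}

Outside gross substitutes the surrogate bids of order $m$ need not be sorted.
Surrogate bids of a higher order are still bounded, and this is enough to obtain
the optimal exponential rate.

\begin{theorem}\label{thm:submod}
Let $d=m(m+1)$ and $n\ge30m^4$. On submodular valuations there is a feasible,
individually rational Groves mechanism with revenue loss at most
$8m\,n^{d+1}2^{-n}$. Hence, for fixed $m$, the optimal revenue loss and the
optimal welfare loss of such mechanisms are both $2^{-n+\Theta(\log n)}$.
\end{theorem}

The proof rests on two lemmas. The first also covers arbitrary valuations, for
use in the next section.

\begin{lemma}\label{lem:bounded}
Suppose that the valuations are submodular and $d=m(m+1)$, or that they are
arbitrary and $d=(2^m-1)(m+1)$. If $n>d$, the surrogate bids of order $d$ satisfy
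\[
0\le d\,y_x(\theta)\le\max_{S\subseteq N}\rho(S)\qquad(d+1\le x\le n).
\]
\end{lemma}

\begin{Proof}
Let $\mathcal B$ consist of the one-item bundles in the first case, and of all
nonempty bundles in the second. For each $B\in\mathcal B$ rank the players by
$\theta_i(B)$, breaking ties by index. Let $Q(S)$ consist of the players who are
among the $m+1$ highest ranked members of $S$ for some $B\in\mathcal B$. Then
$|Q(S)|\le d$, and $Q(S)\cap T\subseteq Q(T)$ for $T\subseteq S$.

We claim that $\rho$ is constant on $[Q(S),S]$. Let $S'$ be $S$ or $S-i$ for some
$i$. Among the optimal allocations for $S'$, take one that gives the fewest items
to players outside $Q(S)$. Suppose that a player $\ell\notin Q(S)$ holds a bundle
$Z\ne\emptyset$. Let $B$ be a one-item subset of $Z$ in the first case, and let
$B=Z$ in the second. In both cases
$\theta_\ell(Z)-\theta_\ell(Z\setminus B)\le\theta_\ell(B)$. At least $m$ members
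of $S'\cap Q(S)$ rank above $\ell$ for $B$, and at most $m-1$ of them hold an
item. Moving $B$ to one who holds nothing does not lower the total value, which
contradicts the choice of the allocation. So $w(S')=w(S'\cap Q(S))$. By
monotonicity, every $T\in[Q(S),S]$ has $w(T)=w(Q(S))$ and $w(T-i)=w(Q(S)-i)$ for
all $i$. The claim now follows from (\ref{eq:rho}).

Start with the interval $[\emptyset,N]$. While some interval $[A,C]$ has a player
$\ell\in Q(C)\setminus A$, split it into $[A+\ell,C]$ and $[A,C-\ell]$. This
preserves the property $A\subseteq Q(C)$. We end with a partition of $2^N$ into
intervals $I=[A,C]$ with $A=Q(C)$. On each of them $\rho$ has a constant value
$\rho_I$.

Fix such an interval and put $a=|A|\le d$ and $s=a+n-|C|$. By symmetry,
$\Pr[K\in I]=\Pr[K\cap[s]=[a]]$. Given $X_k=x$, the latter event is impossible if
$x\le s$, and is determined by $K\cap[x-1]$ if $x>s$. By Note~\ref{note:cond},
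there are numbers $\pi^I_x\ge0$ with $\Pr[K\in I]=\Ex[\pi^I_{X_k}]$ for all $k>d$.
We have $\sum_I\Pr[K\in I]=1$ and $\sum_I\rho_I\Pr[K\in I]=V_k$. So uniqueness in
(\ref{eq:sur}) gives $\sum_I\pi^I_x=1$ and
$d\,y_x(\theta)=\sum_I\pi^I_x\rho_I$. Thus $d\,y_x(\theta)$ is a convex
combination of values of $\rho$.
\end{Proof}

With submodular valuations the revenue can rise when players leave, but only by
a bounded factor.

\begin{lemma}\label{lem:mono}
For submodular valuations, $\rho(S)\le m\,\rho(N)$ for all $S\subseteq N$.
\end{lemma}

\begin{Proof}
Let $(Z_j)$ be an optimal allocation for $N$ that assigns every item. The VCG
payments $q_i=w(N-i)-\sum_{j\ne i}\theta_j(Z_j)$ add up to $\rho(N)$. Put
$g(S)=w(S)-\sum_{j\in S}\theta_j(Z_j)\ge0$.

Let $(Y_j)$ be optimal for $S$, with $Y_j=\emptyset$ for $j\notin S$.
Monotonicity and submodularity of the valuations give
\begin{align*}
g(S)&\le\sum_{j\in N}\bigl(\theta_j(Z_j\cup Y_j)-\theta_j(Z_j)\bigr)\\
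&\le\sum_{i\in N}\sum_{j\ne i}
\bigl(\theta_j(Z_j\cup(Y_j\cap Z_i))-\theta_j(Z_j)\bigr).
\end{align*}
For fixed $i$, the bundles $Z_j\cup(Y_j\cap Z_i)$ with $j\ne i$ are disjoint, so
the inner sum is at most $q_i$. Hence $g(S)\le\rho(N)$ for every $S$.

By (\ref{eq:rho}), $\rho(S)=g(S)+\sum_{i\in S}(g(S-i)-g(S))$. A summand with
$Z_i=\emptyset$ equals $w(S-i)-w(S)\le0$. There are at most $m$ other summands,
each at most $\rho(N)-g(S)$. So
$\rho(S)\le g(S)+m(\rho(N)-g(S))\le m\rho(N)$.
\end{Proof}

\begin{proofof}{Theorem~\ref{thm:submod}}
Lemmas~\ref{lem:bounded}, \ref{lem:mono} and~\ref{lem:sur}(i) give
$0\le y_x\le m\,y_{d+1}$ for the surrogate bids of order $d$, both of $\theta$
and of each $\theta_{-i}$.

We first check that $H_d$ is individually rational. By (\ref{eq:lambda}) and
(\ref{eq:coef}), $(n-x)|c_x|\le(x-1)|c_{x-1}|$ for $d+2\le x\le n-1$. So for
$x=d+2,d+3,d+4$,
\[
\frac{|c_x|}{|c_{x-1}|}\le\eta:=\frac{d+3}{n-d-4}\le\frac{7m^2}{n},
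\]
where we used $d+3\le5m^2$ and $d+4\le n/5$. The negative coefficients are
$c_{d+2},c_{d+4},\dots$, and $|c_x|$ is decreasing. Their absolute values
therefore add up to at most $(\eta+n\eta^3)c_{d+1}$. Since
$m(\eta+n\eta^3)\le\frac7{30}+\frac{343}{900}<1$, every rebate is nonnegative.

Let $\delta=mn\lambda_d$. By Lemma~\ref{lem:pay}, the rebates of $H_d$ add up to
a number between $(1-\delta)\rho(N)$ and $(1+\delta)\rho(N)$. Divide all of them
by $1+\delta$. The resulting mechanism is feasible and individually rational,
and its revenue loss is at most $2\delta$. As $d\le(n-1)/2$, the denominator of
$\lambda_d$ is at least $2^{n-2}$, so $\lambda_d\le4n^d2^{-n}$. This proves the
upper bound. The lower bound is Lemma~\ref{lem:lower}.
\end{proofof}

\section{Combinatorial auctions: the general case}\label{sec:general}

Theorem~\ref{thm:submod} does not extend to the next class of valuations. The
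following note is analogous to the negative result of~\cite{GC09} for units with
increasing marginal values.

\begin{note}
Let $m\ge3$ and $n\ge3$. On XOS valuations every feasible, individually rational
Groves mechanism has revenue loss $1$.
\end{note}

\begin{Proof}
Take three items $e,f,h$. Let
$\theta_1(B)=\max\{2|B\cap\{e,f\}|,\,3|B\cap\{h\}|\}$ and
$\theta_2(B)=2|B\cap\{e\}|$, and let all other valuations be zero. The revenue is
$4+2-5=1$. Each player can make the revenue zero by changing only his own report.
Players $1$ and $2$ do so by reporting zero. Any other player does so by
reporting $2|B\cap\{f\}|$, which gives revenue $5+5+4-2\cdot7=0$. At a profile
with zero revenue, all rebates are zero. A player's rebate does not depend on his
report, so all rebates at $\theta$ are zero as well.
\end{Proof}

If individual rationality is dropped and the loss is measured against the
optimal welfare, no restriction on the valuations is needed.

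\begin{theorem}\label{thm:general}
Let $d=(2^m-1)(m+1)$ and $n\ge2d+1$. On arbitrary valuations there is a feasible
Groves mechanism with welfare loss at most $12\,n^{d+1}2^{-n}$. Hence, for fixed
$m$, the optimal welfare loss of feasible Groves mechanisms is
$2^{-n+\Theta(\log n)}$.
\end{theorem}

\begin{Proof}
Let $\delta=n\lambda_d\le4n^{d+1}2^{-n}$. Since $\rho(S)\le w(N)$ for all $S$,
Lemmas~\ref{lem:pay} and~\ref{lem:bounded} show that the total payment of $H_d$
has absolute value at most $\delta w(N)$. Lower the rebate of player $i$ by
$\delta\,w(N-i)/(n-1)$, an amount that depends only on $\theta_{-i}$. The sum
$\sum_iw(N-i)=(n-1)w(N)+\rho(N)$ lies between $(n-1)w(N)$ and $nw(N)$. So the new
total payment lies between $0$ and $3\delta w(N)$. The lower bound is
Lemma~\ref{lem:lower}.
\end{Proof}

\section{Summary}

We showed that the averaged revenues of a gross substitutes auction are those of
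an auction of identical units. It follows that HETERO is worst-case optimal for
gross substitutes, as conjectured in~\cite{Guo12}, and that comparisons of linear
mechanisms by total payment carry over unchanged from identical units. For a
fixed number of items we also found the optimal exponential rate of the loss in
two larger domains: for submodular valuations with individual rationality, and
for arbitrary valuations without it. In these two domains our bounds differ by a
factor polynomial in $n$. In particular, we do not know whether some mechanism
attains the loss $\lambda_m$ on all submodular valuations.

\appendix
\section{The reduction fails outside gross substitutes}\label{app:max}

Let $v$ be any valuation that is not gross substitutes, and let
$n\ge\max\{6,m+2\}$. We construct a profile, consisting of $v$ and $n-1$ additive
valuations, at which the surrogate bids of order $m$ satisfy $y_{m+1}<y_{m+2}$.
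Ausubel and Milgrom~\cite{AM02} showed that such a $v$ can make $w$ fail to be
submodular. We adapt their idea so that the failure survives averaging over the
players.

A function on $\mathbb R^M_{\ge0}$ is submodular if it is submodular in every
pair of coordinates. So, by the Substitutes Theorem, there are two items $e,f$
and nonnegative prices $p$ for the other items at which the indirect utility of
$v$,
\[
U=\max\{g_\emptyset,\ g_e-p_e,\ g_f-p_f,\ g_{ef}-p_e-p_f\},
\]
is not submodular in $(p_e,p_f)$. Here
$g_J=\max_{B\subseteq M-e-f}(v(B\cup J)-p(B))$. Put
$\varepsilon=g_{ef}+g_\emptyset-g_e-g_f$. If $\varepsilon\le0$, the two-item
valuation $J\mapsto g_J-g_\emptyset$ would be the sum of a flat valuation with
bid $-\varepsilon$ and an additive one. It would then be gross substitutes, and
$U$ would be submodular in $(p_e,p_f)$. Hence $\varepsilon>0$.

Set $p_e=g_e-g_\emptyset\ge0$ and $p_f=g_f-g_\emptyset\ge0$. At these prices
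$U=g_\emptyset+\varepsilon$. If one or both of them are raised by $\varepsilon$,
then $U=g_\emptyset$.

Give player $1$ the valuation $v$. Let player $2$ value only item $e$, at
$p_e+\varepsilon$, and let player $3$ value only item $f$, at $p_f+\varepsilon$.
Give all other players the additive valuation $p$. Every set $S$ with
$|S|\ge n-2$ contains one of the latter, so
\[
w(S)=p(M)+\varepsilon\,|S\cap\{2,3\}|+g_\emptyset\,|S\cap\{1\}|+
\begin{cases}\varepsilon&\text{if }S=N\setminus\{2,3\},\\0&\text{otherwise.}\end{cases}
\]
Thus $D_{ij}(N-i-j)$ equals $-\varepsilon$ for $\{i,j\}=\{2,3\}$ and $0$ for all
other pairs. By (\ref{eq:incr}), $V_n-V_{n-1}=-2\varepsilon/n$. By
(\ref{eq:bailey}), $y_{m+1}<y_{m+2}$, and Bailey's mechanism, which is feasible
on flat valuations, runs a deficit at this profile.

\end{document}
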